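# On the Skitovich–Darmois theorem for non-Abelian locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a second countable locally compact group, not necessarily Abelian, let $\alpha$ be a topological automorphism of $G$, and let $\xi,\eta$ be independent random variables with values in $G$. We prove that if the forms $L_1=\xi\eta$ and $L_2=\xi\alpha(\eta)$ are independent, then, modulo a compact subgroup, each of the two distributions is a convolution of a finitely supported distribution and a Gaussian distribution on a vector group. No moments or densities are assumed. The finitely supported factor can be taken degenerate for Lie groups and for connected groups, but not in general. For Lie groups in which $\alpha$ fixes no nontrivial element of finite order, we find all solutions.

## 1. Introduction

The Skitovich–Darmois theorem says that independent real random variables are Gaussian as soon as two linear forms in them, with nonzero coefficients, are independent. Ghurye and Olkin proved the same for random vectors and invertible matrices [11, Ch. 3]. On a group, the coefficients are replaced by topological automorphisms, and one asks which distributions can then occur.

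For locally compact Abelian groups there is an extensive theory, presented in Feldman's monographs [3, 5]. The case of two variables is studied for wide classes of groups in [7], and systems of several forms in [13, 15]. For the group $\Omega_p$ of $p$-adic numbers, Feldman [4] showed that the solutions are compactly supported but need not be idempotent. The recent paper [6] treats infinite forms, in particular on Abelian groups without nontrivial compact subgroups. All these works rest on a functional equation for characteristic functions.

Much less is known without commutativity. Properties of Bernstein and Skitovich–Darmois type have been studied on particular classes of groups, such as nilpotent Lie groups, and on symmetric spaces; see Neuenschwander and Schott [16] and Graczyk and Loeb [8]. We know of no earlier theorem of this kind for all Lie groups or for all totally disconnected groups.

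In this article we prove such a theorem for two random variables on an arbitrary second countable locally compact group. Commutativity is not assumed. It appears in the conclusion: the Gaussian part of a solution always lives on a vector group, modulo a compact subgroup. In particular, on a group without nontrivial compact subgroups the classical theorem holds in its exact form. We also find a purely non-Abelian effect. On a totally disconnected group every solution has compact support, but it need not lie in a coset of a compact subgroup.

Characteristic functions are replaced here by a comparison of the probabilities of cosets and of small balls. On totally disconnected groups we combine it with Willis's tidy subgroups. On Lie groups it shows that a solution is absolutely continuous on a solvable Lie subgroup, which is then analysed by induction. In general we do not describe the solutions along the compact subgroup (see Remark 2).

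## 2. Definitions and notation

Let $G$ be a second countable locally compact group with identity $e$ and identity component $G^0$. Let $\alpha\in{\rm Aut}(G)$. A subgroup $W$ is $\alpha$-*invariant* if $\alpha(W)=W$. Automorphisms induced by $\alpha$ are denoted by the same letter. A *Lie subgroup* of a Lie group need not be closed, and it carries its own Lie topology.

Denote by $E_x$ the distribution concentrated at $x$, and by $m_K$ the Haar distribution of a compact subgroup $K$. We write $a\mu=E_a*\mu$ and $\mu b=\mu*E_b$, and $\|\cdot\|$ is the total variation norm.

A group $H$ is *compact-by-vector* if it has a compact normal subgroup $K$ with $H/K\cong\mathbb R^d$, $d\ge0$. Then $K$ is the largest compact subgroup of $H$. The closure of a compact-by-vector Lie subgroup is again compact-by-vector, since a connected Abelian Lie group is a product of a torus and a vector group. A distribution on $H$ is *$K$-Gaussian* if it is $K$-invariant and its image in $H/K$ is a centred Gaussian distribution, possibly degenerate. For $d=0$ this is $m_K$.

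Throughout, $\xi$ and $\eta$ are independent, with distributions $\mu$ and $\nu$, and
$$L_1=\xi\eta,\qquad L_2=\xi\alpha(\eta).$$
The distribution of $L_j$ is $\lambda_j$. If $L_1$ and $L_2$ are independent, we call $(\xi,\eta)$, or $(\mu,\nu)$, an $\alpha$-*pair*, or simply a pair. A *shift* replaces it by $(a\xi,\eta b)$. A pair is *full* if $G$ is a Lie group with finitely many components, $\mu$ and $\nu$ are absolutely continuous, and their images in $G/G^0$ are uniform.

We use the following known results.

**(A)** [11, Ch. 3] The pairs in $\mathbb R^d$ are the pairs of Gaussian distributions whose covariance matrices satisfy $A+B\alpha^T=0$. If $A$ and $B$ are nondegenerate, the eigenvalues of $\alpha$ are therefore negative.

**(B)** [14] A locally compact group without small subgroups is a Lie group. If $U$ is almost connected, i.e. $U/U^0$ is compact, then $U$ has a largest compact normal subgroup $R(U)$, and $U/R(U)$ is a Lie group with finitely many components.

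**(C)** [17] If $G$ is totally disconnected, it has a compact open subgroup $V$ such that $\bigcup_k\bigcap_{j\ge k}\alpha^j(V)$ is closed. Any subgroup tidy for $\alpha$ has this property.

**(D)** [2] A finite-dimensional real Lie algebra having an automorphism without the eigenvalue $1$ is solvable.

**(E)** [10] If $N$ is a closed normal vector subgroup with compact quotient, then $N$ has a compact complement, and any two complements are conjugate by an element of $N$.

## 3. The main theorem

**Theorem 1.** *Let $G$ be a second countable locally compact group and $\alpha\in{\rm Aut}(G)$. Let $\xi,\eta$ be independent random variables with values in $G$ and distributions $\mu,\nu$.*

*1. If $L_1=\xi\eta$ and $L_2=\xi\alpha(\eta)$ are independent, there exist a closed compact-by-vector subgroup $H$ with largest compact subgroup $K$, two $K$-Gaussian distributions $\gamma_1,\gamma_2$ on $H$, and finitely supported distributions $\delta_1,\delta_2$ on $G$ such that*
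$$\mu*m_K=\delta_1*\gamma_1,\qquad m_K*\nu=\gamma_2*\delta_2 .$$

*2. Suppose in addition that $G/G^0$ has an $\alpha$-invariant compact open subgroup; for example, $G$ is a Lie group, or connected, or compact. Then one can take $\delta_1,\delta_2$ degenerate and $H$ $\alpha$-invariant.*

*3. Let $G$ be a Lie group in which $\alpha$ fixes no element of finite order except $e$. Then $L_1$ and $L_2$ are independent if and only if, after a shift, $\mu$ and $\nu$ are $K$-Gaussian distributions on an $\alpha$-invariant compact-by-vector Lie subgroup $H$, where*
$$\{k^{-1}\alpha(k):k\in K\}=K$$
*and the covariance matrices on $H/K$ satisfy $A+B\alpha^T=0$.*

*4. There exist a totally disconnected group $G$, an automorphism $\alpha$, and a pair for which $\delta_1$ in Statement 1 cannot be taken degenerate.*

The proof uses nine lemmas. The first three hold on any group, the fourth concerns totally disconnected groups, and the rest concern Lie groups.

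**Lemma 1.** *Let $(\xi,\eta)$ be an $\alpha$-pair.*

*(i) Its shifts, and its images in quotients by closed normal $\alpha$-invariant subgroups, are $\alpha$-pairs. Both $(\xi,\alpha(\eta))$ and $(\eta^{-1},\xi^{-1})$ are $\alpha^{-1}$-pairs.*

*(ii) Let $N$ be a closed normal $\alpha$-invariant subgroup such that $t\mapsto t^{-1}\alpha(t)$ is injective on $G/N$. Let $s,t$ be the images of $\xi,\eta$ in $G/N$. Then almost surely the conditional distributions of $\xi,\eta$ given $(s,t)$, shifted into $N$, form a pair. The conditional distribution of $L_1$ depends only on $st$.*

*Proof.* The forms of the last two pairs in (i) are $(L_2,L_1)$ and $(L_1^{-1},\alpha^{-1}(L_2^{-1}))$. The rest of (i) is clear. In (ii), $(s,t)$ and $(st,s\alpha(t))$ generate the same $\sigma$-field. So we condition on a function of $\xi$ and a function of $\eta$, and at the same time on a function of $L_1$ and a function of $L_2$. Both independence relations survive. $\Box$

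Let $W$ be a $\sigma$-compact subgroup. Put $W'=\alpha(W)$ and $W''=W\cap W'$. Suppose that the cosets $\xi W''$ and $W\eta$ almost surely take countably many values. For a pair $(\xi,\eta)$ define
$$\theta=\frac{\mu(\xi W'')}{\mu(\xi W')},\qquad \varphi_1=\frac{\lambda_1(\xi W\eta)}{\nu(W\eta)},\qquad \varphi_2=\frac{\lambda_2(\xi W'\alpha(\eta))}{\mu(\xi W')} .$$
We call the event $\{\xi\in aW'',\ \eta\in Wb\}$ a *cell*. It is contained in the *rectangle* $\{L_1\in aWb,\ L_2\in aW'\alpha(b)\}$. By the two independence relations, the conditional probability of a cell in its rectangle is the value of $\kappa=\theta/(\varphi_1\varphi_2)$ on that cell.

**Lemma 2.** *If $\mathbf E\theta\to1$ along a sequence of such subgroups, then $\varphi_1,\varphi_2\to1$ in $L^1$ and $\kappa\to1$ in probability. If $\theta=1$ almost surely, then $\varphi_1=\varphi_2=1$ almost surely, and the conditional distributions of $\xi,\eta$ on each cell of positive probability form a pair.*

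*Proof.* Since $\kappa\le1$, we have $\varphi_1\varphi_2\ge\theta$. Summing over the cosets $Wb$ gives $\mathbf E[\varphi_1\mid\xi]\le1$. Summing over the cosets $aW'$ gives $\mathbf E[\varphi_2\mid\eta]\le1$. Hence
$$\mathbf E(\sqrt{\varphi_1}-\sqrt{\varphi_2})^2\le2-2\mathbf E\sqrt\theta\to0 .$$
Together with $\varphi_1\varphi_2\ge\theta$, this gives $\mathbf E(1-\varphi_j)^+\to0$. As $\mathbf E\varphi_j\le1$, we get $\varphi_j\to1$ in $L^1$, and then $\kappa\to1$.

If $\theta=1$, apply this to a constant sequence. Each cell then coincides almost surely with its rectangle, and conditioning on a rectangle keeps $L_1,L_2$ independent. $\Box$

**Lemma 3.** *In the same setting let $\alpha(W)=W$. After a shift, $\xi$ and $\eta$ lie almost surely in an $\alpha$-invariant subgroup $H$ which is the stabilizer of a finite subset of $G/W$ containing the coset $W$. The index $[H:H\cap W]$ is finite, and $\xi,\eta^{-1}$ are uniformly distributed on $H/(H\cap W)$.*

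*Proof.* Here $\theta=1$. Applying Lemma 2 to $(\xi,\eta)$ and to $(\xi,\alpha(\eta))$, we obtain almost surely
$$\lambda_1(\xi W\eta)=\lambda_2(\xi W\alpha(\eta))=\mu(\xi W)=\nu(W\eta). \tag{1}$$
By independence the common value is a constant. So $\xi W$ and $\eta^{-1}W$ are uniform on finite sets $\mathcal A,\mathcal B\subset G/W$ of the same size. Since $L_1\in aWb$ means $L_1b^{-1}W=aW$, summing (1) over $aW\in\mathcal A$ shows that $L_1\mathcal B=\mathcal A$ almost surely. Similarly $L_2\alpha(\mathcal B)=\mathcal A$.

By Fubini's theorem there are $a,b$ with $aW\in\mathcal A$ and $ab\mathcal B=a\alpha(b\mathcal B)=\mathcal A$, such that $a\eta\mathcal B=\xi b\mathcal B=\mathcal A$ almost surely. Shift to $(a^{-1}\xi,\eta b^{-1})$. Now $W\in\mathcal A=\mathcal B=\alpha(\mathcal B)$, and $\xi,\eta$ lie in the stabilizer $H$ of $\mathcal A$. Since $\xi W$ is uniform on $\mathcal A$, the group $H$ is transitive on $\mathcal A$. $\Box$

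For a totally disconnected group, fix $V$ as in (C) and put $W_{k,n}=\bigcap_{j=k}^n\alpha^j(V)$. Denote by $\theta_{k,n}$ the variable $\theta$ for $W=W_{k,n}$. In this case $W'=W_{k+1,n+1}$ and $W''=W_{k,n+1}$. The next lemma extends the compactness of supports proved for $\Omega_p$ in [4, Lemma 2].

**Lemma 4.** *If $G$ is totally disconnected and $(\mu,\nu)$ is a pair, then $\mu$ and $\nu$ have compact supports. Moreover, $\theta_{k,n}=1$ almost surely for some $k$ and all large $n$.*

*Proof.* Put $U_k=\bigcap_{j\ge k}\alpha^j(V)$, so that $U_k\subset U_{k+1}=\alpha(U_k)$. The subgroup $M=\bigcup_kU_k$ is closed. By Baire's theorem the $U_k$ are open in $M$, so every compact subset of $M$ lies in some $U_k$.

Let $F$ be compact with $\mu(F)\ge1-\varepsilon$, and let $k$ be so large that $F^{-1}F\cap M\subset U_k$. By compactness, $F^{-1}F\cap W_{k+1,n+1}\subset\alpha^k(V)$ for large $n$. If $\xi'$ is a conditionally independent copy of $\xi$ given $\xi W_{k+1,n+1}$, it follows that
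$$\mathbf E\theta_{k,n}=\mathbf P(\xi^{-1}\xi'\in\alpha^k(V))\ge1-2\varepsilon\quad\text{for large }n. \tag{2}$$

**1.** *The forms $L_1,L_2$ are conditionally independent given $\mathcal F=\sigma(\xi M,M\eta)$.*

Let $\mathcal F_{k,n}$ be generated by the cells for $W_{k,n}$. As $n\to\infty$, these $\sigma$-fields increase to $\mathcal F_k=\sigma(\xi U_k,U_k\eta)$. As $k\to\infty$, the $\mathcal F_k$ decrease to $\mathcal F$ up to null sets, because given $\mathcal F$ one atom of $\mathcal F_k$ has probability tending to $1$.

Let $f(L_1)$ and $h(L_2)$ take values in $[0,1]$. They are independent on every rectangle. Hence their conditional covariance given $\mathcal F_{k,n}$ is at most $3(1-\kappa)$ in modulus. Let $k\to\infty$, with $n=n(k)$ growing fast enough. By (2), Lemma 2 and martingale convergence, the conditional covariance given $\mathcal F$ is zero.

**2.** *If a pair in $M$ satisfies $\mathbf P(\eta\in U_j)\ge0.9$, then $\xi$ is concentrated on one left coset of $U=U_{j+1}$.*

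When $\eta\in U_j$, we have $L_1U=L_2U=\xi U$. Since $L_1,L_2$ are independent, some coset of $U$ contains $L_2$ with probability at least $0.9$. After a shift of $\xi$ this coset is $U$, and then $\mathbf P(\xi\in U)\ge0.8$.

Put $\varepsilon=\mathbf P(\xi\notin U)+\mathbf P(\eta\notin U)$. On each of the disjoint events $\{\xi\notin U,\eta\in U_j\}$ and $\{\xi\in U,\eta\notin U\}$, both forms lie outside $U$. Therefore
$$0.8\,\varepsilon\le\mathbf P(L_1\notin U)\,\mathbf P(L_2\notin U)\le0.1\,\varepsilon ,$$
and $\varepsilon=0$.

**3.** Let $\mu_x$ and $\nu_y$ be the conditional distributions given $\xi M=x$ and $M\eta=y$. By Step 1, their shifts into $M$ form a pair for almost all $(x,y)$. Fix one $y$ for which this holds for almost all $x$. Step 2 gives a single $k$ such that almost every $\mu_x$ is concentrated on one coset of $U_k$. Thus $\xi U_k$ is almost surely a function of $\xi U_{k+1}$. By martingale convergence, $\theta_{k,n}\to1$ as $n\to\infty$ for this fixed $k$.

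Take a compact $F$ with $\lambda_1(F)>1/2$ and $\nu(F)>1/2$. By Lemma 2,
$$\lambda_1(\xi\alpha^k(V)F)\ge\lambda_1(\xi W_{k,n}F)\ge\mathbf E[\varphi_1\mathbf 1_{\{\eta\in F\}}\mid\xi]\longrightarrow\nu(F)\quad\text{in }L^1.$$
So $\xi\alpha^k(V)F$ meets $F$ almost surely, that is, $\xi\in FF^{-1}\alpha^k(V)$. Hence $\mu$ has compact support, and so does $\nu$ by Lemma 1(i). The last assertion is (2) with $\varepsilon=0$. $\Box$

**Lemma 5.** *Let $(\mu,\nu)$ be a pair in a Lie group. For $\mu$-almost all $a$ and $\nu$-almost all $b$,*
$$a\nu\ll\lambda_1,\qquad a\,\alpha(\nu)\ll\lambda_2,\qquad \mu b\ll\lambda_1,\qquad \mu\,\alpha(b)\ll\lambda_2 .$$

*Proof.* By Lemma 1(i) it suffices to prove the first relation. Let $O_r$ be the ball of radius $r$ about $e$ for a left-invariant Riemannian metric. Choose $C\ge2$ with $O_r\alpha(O_r)\subset O_{Cr}$.

For small $r$, the ball $O_{Cr}$ is covered by a bounded number $C_1$ of right translates of $O_{r/2}$. The integral of $1/\nu(O_rb)$ with respect to $d\nu(b)$ over such a translate is at most $1$. By Fubini's theorem, for every finite measure $\lambda$,
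$$\int\frac{\lambda(O_{Cr}b)}{\nu(O_rb)}\,d\nu(b)\le C_1\lambda(G). \tag{3}$$
The same holds with left translates and $\mu$. Put
$$\varphi_1=\frac{\lambda_1(\xi O_{2r}\eta)}{\nu(O_r\eta)},\qquad\varphi_2=\frac{\lambda_2(\xi O_{Cr}\alpha(\eta))}{\mu(\xi O_r)} .$$
The event $\{\xi\in aO_r,\eta\in O_rb\}$ is contained in $\{L_1\in aO_{2r}b,\ L_2\in aO_{Cr}\alpha(b)\}$. Hence $\varphi_1\varphi_2\ge1$. Also $\mathbf E\varphi_2\le C_1$ by (3).

Let $F\subset G\times G$ be a compact $(\mu\otimes\lambda_1)$-null set with sections $F_a$, and let $\Omega=\{(\xi,L_1)\in F\}$. Apply (3) for fixed $\xi=a$ to the restriction of $a^{-1}\lambda_1$ to $O_{2r}a^{-1}F_a$. We get
$$\mathbf E[\varphi_1\mathbf 1_\Omega]\le C_1\int\lambda_1(aO_{2r}a^{-1}F_a)\,d\mu(a)\longrightarrow0\quad(r\to0).$$
By the Cauchy–Schwarz inequality, $\mathbf P(\Omega)^2\le\mathbf E[\varphi_1\mathbf 1_\Omega]\,\mathbf E\varphi_2\to0$. So the distribution of $(\xi,L_1)$ is absolutely continuous with respect to $\mu\otimes\lambda_1$, as required. $\Box$

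The proof of the next lemma follows the idea of the Weil–Mackey converse to Haar's theorem [12].

**Lemma 6.** *Let $(\mu,\nu)$ be a pair in a Lie group $G$. After a shift, it is a full pair in an $\alpha$-invariant Lie subgroup $H$. The Lie algebra of $S=H^0$ is*
$$\{Y:\lim_{t\to0}\|\exp(tY)\nu-\nu\|=0\}=\{Y:\lim_{t\to0}\|\mu\exp(tY)-\mu\|=0\}. \tag{4}$$

*Proof.* By Lemma 5, $a\mapsto a\nu$ and $a\mapsto a\,\alpha(\nu)$ are $\mu$-measurable maps into the separable spaces $L^1(\lambda_j)$. By Lusin's theorem they are norm continuous on compact sets of $\mu$-measure arbitrarily close to $1$. The same holds for $b\mapsto\mu b$ and $b\mapsto\mu\,\alpha(b)$ with respect to $\nu$. Call all these compact sets *Lusin sets*.

For a sequence $h_n\to e$ in $G$, the following conditions are equivalent:

(a) $\|h_n\nu-\nu\|\to0$;

(b) $\|h_n\omega-\omega\|\to0$ for some nonzero finite measure $\omega\ll\nu$;

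(c) $\|\mu h_n-\mu\|\to0$;

(d) $\|h_n\alpha(\nu)-\alpha(\nu)\|\to0$.

Indeed, (a) implies (b) for every $\omega\ll\nu$, by approximating the density with compactly supported continuous functions. Assume (b), and take a Lusin set $F$ with $\omega(F)>\omega(G)/2$. For large $n$ there are $b_n,b_n'\in F$ with $h_nb_n=b_n'$. Then $\|\mu h_n-\mu\|=\|\mu b_n'-\mu b_n\|\to0$ by uniform continuity on $F$, which is (c). The same argument shows that (d) implies (c). Its mirror image shows that (c) implies (a) and (d).

Call such sequences *null*. They are closed under termwise products and inverses. By (a) and (d), they are also closed under $\alpha^{\pm1}$. Let $\widetilde S$ be the group of all $h\in G$ such that conjugation by $h$ and by $h^{-1}$ preserves null sequences.

This group contains every $h$ for which $h\nu$ and $\nu$ are not mutually singular. To see this, put $\omega=\nu\wedge h\nu$. Then $h^{-1}\omega\ll\nu$, so for a null sequence $h_n$,
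$$\|hh_nh^{-1}\omega-\omega\|=\|h_n(h^{-1}\omega)-h^{-1}\omega\|\to0 ,$$
and (b) applies. The same holds for $h^{-1}$.

Let $d$ be a left-invariant metric on $G$. The metric $d(h,h')+\|h\nu-h'\nu\|$ makes $\widetilde S$ a topological group, and $\alpha$ is a topological automorphism of it. The set $U=\{h\in G:\|h\nu-\nu\|\le1/2\}$ is closed in $G$ and is a neighbourhood of $e$ in $\widetilde S$.

We claim that $U$ is compact in $\widetilde S$. If $F$ is a Lusin set with $\nu(F)>3/4$, then $U\subset FF^{-1}$. So any sequence in $U$ has a subsequence $h_n=b_n'b_n^{-1}$ with $b_n\to b$ and $b_n'\to b'$ in $F$. Then $h=b'b^{-1}\in U$, and
$$h_n=(b_n'b'^{-1})\,h\,(b_nb^{-1})^{-1}.$$
Both sequences in brackets are null by (c). Thus $h_n\to h$ in $\widetilde S$, proving the claim.

So $\widetilde S$ is locally compact and injects continuously into $G$. By (B) it is a Lie group. Its identity component $S$ is open in it, is $\alpha$-invariant, and has Lie algebra (4). Note that (4) is unchanged by shifts.

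If $a,a'$ are close points of a Lusin set for $\mu$, then $a^{-1}a'\in S$. Hence $\xi S$ takes countably many values, and likewise $S\eta$. Translation by $S$ is norm continuous on the restrictions of $\mu$ and $\nu$ to these cosets. So these restrictions are absolutely continuous with respect to the translated Haar measure of $S$.

Apply Lemma 3 with $W=S$. The Borel subgroup $H\cap S$ has positive $\mu$-measure, hence positive Haar measure in $S$, so it equals $S$. Thus $S$ has finite index in $H$. It is normal in $H$, since it has no proper subgroups of finite index. Conjugations by elements of $H$ are Borel, hence continuous, automorphisms of $S$. So $H$ is a Lie subgroup with $H^0=S$, and the pair is full in $H$. $\Box$

**Lemma 7.** *Let $G$ carry a full pair $(\mu,\nu)$.*

*(i) The differential of $\alpha$ does not have the eigenvalue $1$, and $G^0$ is solvable.*

*(ii) If $G/\Phi\cong\mathbb R^d$ for a finite normal subgroup $\Phi$, then $G=\mathbb R^d\times\Phi$, and $t\mapsto t^{-1}\alpha(t)$ is bijective on $G$. The eigenvalues of $\alpha$ on $\mathbb R^d$ are negative. Each of $\mu,\nu$ is a product of a nondegenerate Gaussian distribution and $m_\Phi$.*

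*Proof.* (i) The variable $L_1^{-1}L_2=\eta^{-1}\alpha(\eta)$ is absolutely continuous, because $L_1$ is absolutely continuous and independent of $L_2$. The map $t\mapsto t^{-1}\alpha(t)$ has constant rank, equal to the rank of $d\alpha-I$. By Sard's theorem this rank is $\dim G$. Now use (D).

(ii) The group $G^0$ covers $\mathbb R^d$, so $G=\mathbb R^d\times\Phi$. The images of $L_1,L_2$ in $\Phi$ are independent and uniform. Hence $(s,t)\mapsto(st,s\alpha(t))$ is onto $\Phi\times\Phi$, and therefore bijective. With (i), this proves the bijectivity on $G$.

Condition on the $\Phi$-components by Lemma 1(ii). By (A), we get nondegenerate Gaussian distributions whose covariances do not depend on the condition, and the eigenvalues of $\alpha$ are negative. The mixtures of these distributions are also Gaussian, by (A) in $G/\Phi$. By Cramér's theorem, the conditional means do not depend on the condition either. $\Box$

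**Lemma 8.** *Let $G=N\rtimes T$, where $N\ne\{0\}$ is a vector group and $T$ is a torus acting on $N$ without nonzero fixed vectors. Then $G$ carries no full pair.*

*Proof.* Suppose it does. The subgroup $N$ is the commutator subgroup of $G$, so it is $\alpha$-invariant. Put $g=\alpha|_N$. Passing to a quotient, assume that $N$ has no proper nonzero subspace invariant under $T$ and $g$. By (E), $\alpha(T)=nTn^{-1}$ with $n\in N$. Since $I-g$ is invertible, we may conjugate $T$ by $(I-g)^{-1}n$ and assume that $\alpha(T)=T$.

The map $g$ preserves the cone of $T$-invariant nonnegative quadratic forms on $N$, so it has an eigenvector in this cone. The kernel of that form is invariant, hence zero. We thus have a $T$-invariant Euclidean norm with $|gz|=c|z|$ for some $c>0$.

Write $\xi=(su,s)$ and $\eta=(v,t)$, with $u,v\in N$ and $s,t\in T$. Then $L_j=(Z_j,l_j)$, where
$$Z_1=s(u+v),\quad Z_2=s(u+gv),\quad l_1=st,\quad l_2=s\alpha(t).$$
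For the operator $\Gamma=sgs^{-1}=l_2gl_1^{-1}$ we have
$$sv=(I-\Gamma)^{-1}(Z_1-Z_2),\qquad su=(I-\Gamma)^{-1}(Z_2-\Gamma Z_1). \tag{5}$$
Put $\psi(\ell)=\log\mathbf E e^{\langle\ell,Z_1\rangle}$ for $\ell\in N$. We prove two incompatible estimates for $\psi$.

**1.** *The function $\psi$ is finite, and $\psi(\ell)\le o(|\ell|^2)$ as $\ell\to\infty$.*

For a unit vector $z$ we have $|(I-\Gamma)^{-1}z|\ge1/(1+c)$, with equality only if $\Gamma z=-cz$. Fix one of $l_1,l_2$. The equality then has probability zero in the other variable, which is absolutely continuous on $T$, because the stabilizer of a nonzero vector is a Haar null set. By compactness there is $\sigma_0>1/(1+c)$ such that
$$|(I-\Gamma)^{-1}z|\ge\sigma_0|z|$$
with probability at least $3/4$, for every $z$ and every value of the fixed variable.

Let $f_u,f_v,f_1,f_2$ be the tail functions of $|u|,|v|,|Z_1|,|Z_2|$; for example, $f_u(r)=\mathbf P(|u|>r)$. Given $L_1$, with probability at least $1/2$ the vector $Z_2$ is bounded by a fixed constant and the last inequality holds for $z=Z_1$. The same is true with the indices exchanged. By (5) and the independence of $u$ and $v$, there is a constant $C$ such that
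$$f_1(r)\le2f_v(\sigma_0r-C)f_u(c\sigma_0r-C),\qquad f_2(r)\le2f_v(\sigma_0r-C)f_u(\sigma_0r-C).$$
If one of $u,v$ is large and the other is bounded, then both $Z_1$ and $Z_2$ are large. The independence of $Z_1$ and $Z_2$ gives, after increasing $C$,
$$f_u(r)\le2f_1(r-C)f_2(r-C),\qquad f_v(r)\le2f_1(r-C)f_2(cr-C).$$

Choose $\sigma$ with $1/(1+c)<\sigma<\min(\sigma_0,1,1/c)$, and put
$$w(r)=2\max\{f_u(\sqrt c\,r),f_v(r)\},\qquad(\rho_1,\rho_2,\rho_3,\rho_4)=\sigma(1,c,\sqrt c,\sqrt c).$$
Substituting the first two inequalities into the last two, we obtain
$$w(r)\le\prod_{i=1}^4w(\rho_ir)\quad\text{for all large }r .$$
Here all $\rho_i<1$, and $\sum\rho_i^2=\sigma^2(1+c)^2>1$. So $\sum\rho_i^p=1$ for some $p>2$.

Let $\rho=\min\rho_i$, and take a large $r_1$ with $w(\rho r_1)\le\exp(-1)$. The bound $w(r)\le\exp(-(r/r_1)^p)$ holds on $[\rho r_1,r_1]$, and the last inequality propagates it to all larger $r$. Since $|Z_1|\le|u|+|v|$ and $p>2$, Step 1 follows.

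**2.** *The Laplacian $\Delta\psi$ is bounded below by a positive constant.*

Let $\mathbf P_\ell$ have density $e^{\langle\ell,Z_1\rangle-\psi(\ell)}$ with respect to $\mathbf P$. Under $\mathbf P_\ell$, the variable $L_2$ keeps its distribution and remains independent of $L_1$. Also $u$ and $v$ remain conditionally independent given $(s,t)$. Writing ${\rm Var}$ for the trace of the covariance matrix, we get
$$\Delta\psi(\ell)={\rm Var}_\ell Z_1\ge\mathbf E_\ell\big[{\rm Var}_\ell(u\mid s,t)+{\rm Var}_\ell(v\mid s,t)\big]\ge\frac{\mathbf E_\ell{\rm Var}_\ell(Z_2\mid s,t)}{1+c^2}.$$

By Lemma 7(i), the homomorphism $(s,t)\mapsto(l_1,l_2)$ has a finite kernel, say of order $m$. So for given $(l_1,l_2)$, the mean $\mathbf E_\ell[Z_2\mid s,t]$ takes at most $m$ values.

Under $\mathbf P_\ell$, the distribution of $Z_2$ given $(l_1,l_2)$ is its original distribution given $l_2$, which is absolutely continuous. Choose $\varepsilon>0$ so that, with probability at least $1/2$, this distribution gives mass at most $1/(2m)$ to every ball of radius $\varepsilon$. Then $\mathbf E_\ell{\rm Var}_\ell(Z_2\mid s,t)\ge\varepsilon^2/4$ for all $\ell$. This proves Step 2.

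For small $\delta>0$, the function $\psi(\ell)-\delta|\ell|^2$ is subharmonic by Step 2 and tends to $-\infty$ by Step 1. This contradicts the maximum principle. $\Box$

**Lemma 9.** *A group $G$ carrying a full pair is compact-by-vector.*

*Proof.* We use induction on $\dim G$; in dimension zero the group is finite. Images of full pairs in quotients are full. So we may assume that $G$ has no nontrivial normal $\alpha$-invariant torus. Since $G^0$ is solvable, the closure of its last nontrivial derived subgroup is then a vector group. Let $N$ be a minimal nonzero subspace of it invariant under $\alpha$ and under conjugation by $G$.

By induction $G/N$ is compact-by-vector. Let $M$ be the preimage in $G$ of its largest compact subgroup. By (E), $M^0=N\rtimes T$, where $T$ is a torus. Lemma 7(ii) applies to $Q=G/M^0$. Hence, by Lemma 1(ii), conditioning on the images in $Q$ produces full pairs in $M^0$.

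The vectors of $N$ centralized by $M^0$ form an invariant subspace. It is nonzero by Lemma 8, so it is $N$. Therefore $M^0=N\times T$. The torus $T$ is characteristic in $M^0$, and so it is trivial. Thus
$$Q=G/N=\mathbb R^d\times\Phi,\qquad\Phi\text{ finite}.$$

Let $\rho$ be the action of $Q$ on $N$, and let $\tau:Q\to G$ be a Borel section. Write $\xi=\tau(s)\xi_0$ and $\eta=\eta_0\tau(t)$. Given $(s,t)$, the vectors $\xi_0,\eta_0\in N$ are nondegenerate Gaussian, with covariances $A(s)=-B(t)\alpha^T$. Since $s$ and $t$ are independent, these covariances are almost surely constants $A$ and $B$. Put $\Sigma=A+B$.

The conditional covariance of $L_1\tau(st)^{-1}\in N$ is $\rho(s)\Sigma\rho(s)^T$. By Lemma 1(ii) it depends only on $st$. The distribution of $(s,st)$ is equivalent to Haar measure by Lemma 7(ii). So this covariance is constant almost everywhere, and by continuity everywhere. Thus $\rho(Q)$ is orthogonal for the inner product given by $\Sigma^{-1}$.

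Next, $\alpha\Sigma=-A-\alpha B\alpha^T$ is symmetric and negative definite. Hence $P=-\alpha|_N$ is self-adjoint and positive for the same inner product. We have
$$\rho(\alpha(s))\,P=P\rho(s)=\rho(s)\big[\rho(s)^{-1}P\rho(s)\big].$$
Uniqueness of the polar decomposition gives $\rho(\alpha(s))=\rho(s)$. Every element of $Q$ has the form $s^{-1}\alpha(s)$. So $\rho$ is trivial, and $N$ is central.

The Lie bracket now induces an $\alpha$-equivariant linear map $\bigwedge^2\mathbb R^d\to N$. The eigenvalues of $\alpha$ are positive on $\bigwedge^2\mathbb R^d$ and negative on $N$, so this map is zero. Hence $G^0$ is a vector group. The finite group $G/G^0$ acts trivially on $N$ and on $G^0/N$, and therefore on $G^0$. By (E), $G$ is the direct product of $G^0$ and a finite group. $\Box$

*Proof of Theorem 1.* We begin with the simpler Statement 2.

*Statement 2.* Let $W$ be the preimage in $G$ of an $\alpha$-invariant compact open subgroup of $G/G^0$. By Lemma 3, after a shift $\xi$ and $\eta$ lie in an open, almost connected, $\alpha$-invariant subgroup $U$. Apply Lemmas 6 and 9 in the Lie group $U/R(U)$. After another shift, the images of $\xi,\eta$ lie in an $\alpha$-invariant compact-by-vector Lie subgroup.

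Let $H$ be the preimage in $U$ of the closure of this subgroup. It is closed, $\alpha$-invariant and compact-by-vector. By (A), the images of $\xi,\eta$ in $H/K$ are Gaussian, and a shift makes them centred. Then $\mu*m_K$ and $m_K*\nu$ are $K$-Gaussian.

*Statement 1.* The conclusion lifts from $G/R(G^0)$ to $G$ by taking preimages. So assume that $R(G^0)$ is trivial. For an open almost connected subgroup $U$, put $\Lambda(U)=U/R(U)$. The identity component of $\Lambda(U)$ is isomorphic to $G^0$.

Let $U'\subset U$ be an open subgroup. The image of $R(U')$ in $\Lambda(U)$ is normalized by $\Lambda(U)^0$ and meets it trivially. So this image is finite and is centralized by $\Lambda(U)^0$. Its conjugates form a finite normal set of elements of finite order. By Dietzmann's lemma they generate a finite normal subgroup of $\Lambda(U)$, which must be trivial. Hence $R(U')=R(U)\cap U'$, and $\Lambda(U')$ is an open subgroup of $\Lambda(U)$.

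Apply Lemma 4 in $G/G^0$, and let $W$ be the preimage of $W_{k,n}$ in $G$, with $k$ as in that lemma. The number of components of $\Lambda(W)$ depends only on $n-k$ and does not increase with $n$. So for large $n$ we have $\theta=1$, and the embeddings of $\Lambda(W'')$ into $\Lambda(W)$ and $\Lambda(W')$ are both onto.

Identify these three groups with one Lie group $\Lambda$. The quotient maps $\pi:W\to\Lambda$ and $\pi':W'\to\Lambda$ agree on $W''$. Moreover $\pi'\circ\alpha=\beta\circ\pi$ for some $\beta\in{\rm Aut}(\Lambda)$.

By Lemma 4 only finitely many cells have positive probability. By Lemma 2 we can write, with finite sums,
$$\mu=\sum_ip_i\,a_i\mu_i,\qquad\nu=\sum_jq_j\,\nu_jb_j , \tag{6}$$
where $\mu_i$ is a distribution on $W''$, $\nu_j$ is a distribution on $W$, and every $(\mu_i,\nu_j)$ is an $\alpha$-pair. Applying $\pi$ to the first form and $\pi'$ to the second, we see that every $(\pi(\mu_i),\pi(\nu_j))$ is a $\beta$-pair in $\Lambda$.

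By (4), the subgroup $S$ of Lemma 6 is determined by $\pi(\mu_i)$ alone and also by $\pi(\nu_j)$ alone. It is therefore the same for all $i,j$. By Lemma 9 it is compact-by-vector.

Each $\pi(\mu_i)$ and each $\pi(\nu_j)$ lies on finitely many cosets of $S$. Refine (6) along these cosets and shift. By Lemma 2 for the subgroup $S$, we may thus assume that all $\pi(\mu_i)$ and $\pi(\nu_j)$ lie on $S$ and still form $\beta$-pairs.

Put $H=\pi^{-1}(\overline S)$. This is a closed compact-by-vector subgroup, and $\beta$ acts on $H/K$. By (A), the images of $\mu_i$ and $\nu_j$ in $H/K$ are Gaussian, with $A_i+B_j\beta^T=0$ for all $i,j$. So $A_i$ does not depend on $i$, and $B_j$ does not depend on $j$. Absorb the means into $a_i$ and $b_j$. Then $\mu_i*m_K=\gamma_1$ and $m_K*\nu_j=\gamma_2$ for fixed $K$-Gaussian distributions $\gamma_1,\gamma_2$. Take $\delta_1=\sum p_iE_{a_i}$ and $\delta_2=\sum q_jE_{b_j}$.

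*Statement 3.* Suppose that the forms are independent. By Lemmas 6 and 9 we may assume that the pair is full in a compact-by-vector Lie subgroup $H$. By Lemma 7, $K^0$ is a torus, and part (ii) of that lemma applies to $H/K^0$. Conditioning on the images in $H/K^0$ gives pairs in $K^0$ with densities $p,q$.

The fixed points of $\alpha$ in $K^0$ form a finite group, which is trivial by hypothesis. So $(a,b)\mapsto(ab,a\alpha(b))$ is an automorphism of $K^0\times K^0$. If $r_1,r_2$ are the densities of the two forms, it follows that
$$\int\sqrt{r_1}\int\sqrt{r_2}=\int\sqrt p\int\sqrt q .$$
By Jensen's inequality, each factor on the left is at least each factor on the right. Hence all four integrals are equal. By strict concavity, the translates of $p$ by $q$-almost all elements coincide. So $p$ is invariant under a set of positive Haar measure, and is constant. The same holds for $q$.

Thus $\mu$ and $\nu$ are $K^0$-invariant. By Lemma 7(ii) they are $K$-Gaussian after a shift, and (A) gives the relation between the covariances. The map $k\mapsto k^{-1}\alpha(k)$ is onto on $K^0$ and on $K/K^0$, and therefore on $K$.

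Conversely, suppose that the stated conditions hold. Given the images $s,t\in H/K$, write $\xi=ak$ and $\eta=k'b$, where $k,k'$ are independent with distribution $m_K$. The action $x\mapsto k^{-1}x\alpha(k)$ of $K$ on itself is transitive and preserves $m_K$. So $k'^{-1}\alpha(k')$ has distribution $m_K$, and it is independent of $kk'$.

Consequently, given $(s,t)$, the variable $(L_1,L_2)$ is uniform on the product of the cosets $s+t$ and $s+\alpha t$. These two cosets are independent by (A). Hence $L_1$ and $L_2$ are independent.

*Statement 4.* Let $x,y$ be rotations of the plane through $\pi/2$ about two different points. They generate an infinite group $D$, which we give the discrete topology. Since $xy$ is a half-turn, $xy=y^{-1}x^{-1}$. Put $F_-=\langle x\rangle$ and $F_+=\langle y\rangle$.

Let $\zeta$ be uniform on $\{e,x,y^{-1},xy\}$. Then $(\zeta F_-,\zeta F_+)$ is uniform on $\{F_-,y^{-1}F_-\}\times\{F_+,xF_+\}$. So $\zeta F_-$ and $\zeta F_+$ are independent.

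Let $G$ consist of the sequences $(g_i)_{i\in\mathbb Z}$ in $D$ with $g_i\in F_-$ for all large negative $i$ and $g_i\in F_+$ for all large positive $i$. Topologize $G$ so that
$$V=\prod_{i\le0}F_-\times\prod_{i>0}F_+$$
is a compact open subgroup. Put $\alpha(g)_i=g_{i+1}$. Let $\eta$ have distribution $m_V$. Let $\xi$ have independent coordinates, with $\xi_0=\zeta$, and with $\xi_i$ uniform on $F_-$ for $i<0$ and on $F_+$ for $i>0$.

The $i$th coordinates of $L_1$ and $L_2$ are $\xi_i\eta_i$ and $\xi_i\eta_{i+1}$. Reveal them in the orders $i=-1,-2,\dots$ and $i=1,2,\dots$. At each step the two coordinates are uniform on $F_-^2$ or $F_+^2$, independently of the previous ones and of $(\zeta,\eta_0,\eta_1)$. The zeroth coordinates $\zeta\eta_0$ and $\zeta\eta_1$ are independent, because $\zeta F_-$ and $\zeta F_+$ are. Thus $(\xi,\eta)$ is a pair.

In a totally disconnected group $H=K$. If $\delta_1$ were degenerate, the support of $\mu$, which contains $e$, would lie in $K$. This is impossible, since its zeroth coordinates generate the infinite discrete group $D$. The proof of Theorem 1 is complete. $\Box$

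**Corollary 1.** *Let $G$ have no nontrivial compact subgroups; for example, let $G$ be a simply connected solvable Lie group or the universal cover of $SL_2(\mathbb R)$. Then $\xi\eta$ and $\xi\alpha(\eta)$ are independent if and only if, after a shift, $\xi$ and $\eta$ are Gaussian vectors in a closed $\alpha$-invariant subgroup isomorphic to $\mathbb R^d$, with covariances satisfying $A+B\alpha^T=0$.*

*Proof.* By (B), $G$ is a Lie group. Apply Statement 2 and (A). $\Box$

**Corollary 2.** *Let $G$ be totally disconnected, and let $\xi\eta$ and $\xi\alpha(\eta)$ be independent. Then $\mu$ and $\nu$ have compact supports. If the $\alpha$-invariant compact open subgroups form a base at $e$, in particular if $G$ is discrete, then $\mu=E_a*m_K$ and $\nu=m_K*E_b$ for a compact subgroup $K$ and some $a,b\in G$.*

*Proof.* The first assertion is Lemma 4. For the second, shift so that both supports contain $e$. For every subgroup $W$ of the base, (1) gives $\lambda_1(Wb)=\nu(Wb)$ and $\lambda_1(aW)=\mu(aW)$ for all $b$ and $a$ in the respective supports. Hence $\mu=\nu=\lambda_1=\mu*\nu$. An idempotent distribution is the Haar distribution of a compact subgroup [9, §1.2]. $\Box$

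For $G=\Omega_p$ and $\alpha$ a $p$-adic unit, Corollary 2 gives the idempotence assertion of [4, Theorem 1].

**Remark 1.** Theorem 1 covers the general forms $\alpha_1(\xi_1)\alpha_2(\xi_2)$ and $\beta_1(\xi_1)\beta_2(\xi_2)$ with $\alpha_j,\beta_j\in{\rm Aut}(G)$. Put $\xi=\alpha_1(\xi_1)$, $\eta=\alpha_2(\xi_2)$ and $\alpha=\alpha_1\beta_1^{-1}\beta_2\alpha_2^{-1}$, and apply $\alpha_1\beta_1^{-1}$ to the second form. It does not cover the form $\xi\eta^{-1}$ on a non-Abelian group, where inversion is not an automorphism.

**Remark 2.** The convolution with $m_K$ in Statements 1 and 2 cannot be omitted, and neither can the hypothesis on fixed elements in Statement 3. On the circle with $\alpha=-I$, take $\xi$ uniform and let $\eta$ be any variable for which $2\eta$ is uniform. Then $\xi+\eta$ and $\xi-\eta$ are independent [1]. The examples in [4] show that on $\Omega_p$, too, a solution need not be invariant under $K$.

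**Remark 3.** Theorem 1 does not extend to three variables, even on groups without nontrivial compact subgroups. Let $P,Q$ generate the Lie algebra of the real Heisenberg group, and let $\alpha$ change the signs of $P$ and $Q$. For independent standard Gaussian variables $s_1,\dots,s_4$, put
$$\xi_1=\exp(s_1P),\qquad\xi_2=\exp(s_2P)\exp(s_3Q),\qquad\xi_3=\exp(s_4Q).$$
The form $\xi_1\xi_2\xi_3$ is a function of $(s_1+s_2,\ s_3+s_4)$, and $\alpha(\xi_1)\xi_2\alpha(\xi_3)$ is a function of $(s_2-s_1,\ s_3-s_4)$. So the two forms are independent. However, the distribution of $\xi_2$ gives zero mass to every coset of an Abelian subgroup.

## References

1. Y. Baryshnikov, B. Eisenberg, W. Stadje, Independent variables with independent sum and difference: $S^1$-case, J. Multivariate Anal. 45 (1993), 161–170.
2. A. Borel, G. D. Mostow, On semi-simple automorphisms of Lie algebras, Ann. of Math. 61 (1955), 389–405.
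3. G. Feldman, Functional Equations and Characterization Problems on Locally Compact Abelian Groups, EMS, Zürich, 2008.
4. G. Feldman, On the Skitovich–Darmois theorem for the group of $p$-adic numbers, arXiv:1307.8284.
5. G. Feldman, Characterization of Probability Distributions on Locally Compact Abelian Groups, AMS, Providence, 2023.
6. G. Feldman, A group analogue of the Ghurye–Olkin–Ibragimov theorem, arXiv:2609.19346.
7. G. Feldman, P. Graczyk, The Skitovich–Darmois theorem for locally compact Abelian groups, J. Aust. Math. Soc. 88 (2010), 339–352.
8. P. Graczyk, J.-J. Loeb, A Bernstein property of measures on groups and symmetric spaces, Probab. Math. Statist. 20 (2000), 141–149.
9. H. Heyer, Probability Measures on Locally Compact Groups, Springer, Berlin, 1977.
10. K. Iwasawa, On some types of topological groups, Ann. of Math. 50 (1949), 507–558.
11. A. M. Kagan, Yu. V. Linnik, C. R. Rao, Characterization Problems in Mathematical Statistics, Wiley, New York, 1973.
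12. G. W. Mackey, Borel structure in groups and their duals, Trans. Amer. Math. Soc. 85 (1957), 134–165.
13. I. Mazur, The Skitovich–Darmois theorem for discrete and compact totally disconnected Abelian groups, arXiv:1112.1488.
14. D. Montgomery, L. Zippin, Topological Transformation Groups, Interscience, New York, 1955.
15. M. Myronyuk, Independent linear forms on the group $\Omega_p$, arXiv:1711.10387.
16. D. Neuenschwander, R. Schott, The Bernstein and Skitovich–Darmois characterization theorems for Gaussian distributions on groups, symmetric spaces, and quantum groups, Exposition. Math. 15 (1997), 289–314.
17. G. Willis, The structure of totally disconnected, locally compact groups, Math. Ann. 300 (1994), 341–363.
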